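\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\WO}{\mathit{WO}}
\newcommand{\lrto}{\longrightarrow}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Bott cocycles, Pontryagin classes and the kernel of fibre integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrating the secondary classes of codimension $n$ foliations over a closed oriented $n$-manifold $M$ gives continuous cohomology classes of the group $\Diff_+(M)$. Nariman asked for the kernel of this map. We prove that the integration itself loses nothing: the integral of a secondary class vanishes only if the class already vanishes on the total space. In degrees at most $3n+2$ we compute the kernel, for every $M$, from an explicit complex built from the Pontryagin classes of the universal $M$-bundle. We show that the kernel equals the kernel of the restriction to framed foliations if and only if these Pontryagin classes vanish in degrees at most $n$. For spheres of every dimension the kernel is zero.
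\end{abstract}

\section{Introduction}

We start with the Bott--Thurston cocycle (see~\cite{B}). For orientation preserving diffeomorphisms $f$ and $g$ of the circle put
\begin{equation} \label{BT}
b(f,g) = \int_{S^1} \log (f \circ g)' \; d \log g' \, .
\end{equation}
This $2$-cocycle defines the Virasoro group. Up to a constant, its class is the integral of the Godbillon--Vey class along the fibres of a flat circle bundle.

Let $M$ be a closed connected oriented manifold of dimension $n$, and let $G = \Diff_+(M)$. The Godbillon--Vey class is now replaced with the space
$$
S_n = H^{>2n}(\WO_n)
$$
of all secondary classes of codimension $n$ foliations, see Section~\ref{weil}. Formula~\eqref{BT} is replaced with the fibre integration map
\begin{equation} \label{IM}
I_M \; : \; S_n \lrto H^{*-n}_{\rm cts}(G, \R) \, .
\end{equation}
This map was studied by Bott~\cite{B} and Losik~\cite{L}. An injectivity statement used in~\cite[Remark~4.7]{L} has turned out to be false, see~\cite[Remark~7.3]{N}, and Nariman asks in~\cite[Question~7.4]{N} to determine the space
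$$
K(M) = \Ker I_M \, .
$$
In other words, one asks for the linear relations between the higher-dimensional analogues of the class of~\eqref{BT}.

The simplest candidate for $K(M)$ is the space
$$
R_n = \Ker \left( S_n \lrto H^*(W_n) \right)
$$
of classes that vanish in the algebra $W_n$ of framed foliations. This space does not depend on $M$, and it is non-zero for $n \ge 4$. The true answer depends on the universal $M$-bundle $\pi : E_M \to BG$ and on the Pontryagin classes $p_i(T_{\pi}) \in H^{4i}(E_M, \R)$ of its vertical tangent bundle.

In Theorem~\ref{th-ev} we prove, for every $M$ and in every degree, that $K(M)$ is the kernel of the characteristic homomorphism on the total space $E_M$, that is, before the integration over $M$. In particular, $K(M)$ is an ideal of $H^*(\WO_n)$, although the map $I_M$ is not multiplicative.

In Theorem~\ref{th-range} we deduce that a class of degree at most $3n+2$ belongs to $K(M)$ if and only if it is exact in the complex $\Omega(E_M) \otimes W_n$, whose differential is twisted by the Pontryagin forms of $T_{\pi}$.

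In Theorem~\ref{th-crit} we find exactly when the candidate $R_n$ is correct:
\begin{equation} \label{crit-intro}
K(M) = R_n \quad \Longleftrightarrow \quad p_i(T_{\pi}) = 0 \ \mbox{ for all $i \ge 1$ with $4i \le n$} \, .
\end{equation}
For example, the equality fails whenever $M$ has a non-zero real Pontryagin class. In Theorem~\ref{th-sph} we prove that $I_M$ is injective when $M$ is a sphere of any dimension, or a product of spheres with at most one odd-dimensional factor.

We also state what is not achieved. For a general manifold and degrees greater than $3n+2$, our description of $K(M)$ is that of Theorem~\ref{th-ev}. It involves only the fibration $\pi$ and the classes $p_i(T_{\pi})$, but it is less explicit than Theorem~\ref{th-range}. We do not know whether the latter theorem holds in all degrees. Our non-vanishing statements concern continuous cohomology, and not the cohomology of the discrete group.

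The proofs rest on two known results. These are the computation of the Gelfand--Fuks cohomology of $M$ by Haefliger~\cite{H1} and Bott--Segal~\cite{BS}, and Nariman's van Est theorem~\cite[Theorem~2.5]{N}. The inclusion $K(M) \subset R_n$ comes from the first result applied to a single fibre, and we claim no novelty for it. The twisted complex above is the family version of the model of diagonal cohomology due to Losik and Guillemin, see~\cite{Gu, H2}. The use of rational homotopy models of section spaces in questions of this kind goes back to Haefliger~\cite{H2}, and was developed for spheres by Prigge~\cite{P}. Constant sections, which underlie Proposition~\ref{pr-const}, were used for flat circle bundles by Morita~\cite{Mo}. What we add is a first order deformation of the characteristic homomorphism, obtained by multiplying an Euler derivation of $W_n$ by the class of the diagonal.

\medskip

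{\bf Organization of the paper.}
Section~\ref{weil} contains the facts on truncated Weil algebras, and Section~\ref{twist} treats their twists by Pontryagin forms. In Section~\ref{loc} we describe the map $I_M$ by means of local systems and state the two known results. In Section~\ref{ev} we compare $I_M$ with the characteristic homomorphism. In Section~\ref{test} we give two kinds of bundles that detect secondary classes. In Section~\ref{last} we compute the kernel.

\medskip

{\bf Notation and terminology.}
All cohomology has real coefficients. An \emph{algebra} is a $\mathbb{Z}$-graded commutative differential graded $\R$-algebra, with negative degrees allowed. For a space $X$ we denote by $\Omega(X)$ the algebra of compatible smooth forms on its singular simplices. For a manifold one may use the de Rham algebra instead. A \emph{local system} of complexes (or of algebras) on $X$ is a functor from the fundamental $\infty$-groupoid of $X$ to the $\infty$-category of complexes (or of algebras). We write $H^*(X, \cA)$ for the cohomology of its homotopy limit. For a graded space $V$, the component of degree $m$ is $V^m$.

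\section{Truncated Weil algebras}

\subsection{The algebras $\WO_n$ and $W_n$} \label{weil}

Let $c_1, \ldots, c_n$ and $h_1, \ldots, h_n$ be variables with $\deg c_i = 2i$ and $\deg h_i = 2i-1$. The \emph{weight} of a monomial $c_J = c_{j_1} \cdots c_{j_s}$ is $|J| = j_1 + \ldots + j_s$. Let $F \subset \R[c_1, \ldots, c_n]$ be the ideal spanned by the monomials of weight greater than $n$. For a set $\Sigma \subset \{1, \ldots, n\}$ that contains all the odd numbers of this interval we put
$$
W^{\Sigma} = \Lambda(h_i : i \in \Sigma) \otimes \R[c_1, \ldots, c_n]/F \, , \qquad d h_i = c_i \, , \quad d c_i = 0 \, .
$$
The smallest $\Sigma$ gives the algebra $\WO_n$, and the largest one gives $W_n$. By~\cite{GF}, the algebra $W_n$ computes the continuous cohomology of the Lie algebra of formal vector fields in $n$ variables. The algebra $\WO_n$ computes its cohomology relative to $O(n)$, see~\cite{Go}.

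The space $H^*(W^{\Sigma})$ has the Vey basis. It consists of the monomials $c_J$ with $|J| \le n$ and with no index in $\Sigma$, and of the monomials $h_I c_J$ such that
\begin{equation} \label{Vey}
\emptyset \ne I \subset \Sigma \, , \quad |J| \le n < \min I + |J| \, , \quad \min I \le j \ \mbox{ for all } j \in J \cap \Sigma \, .
\end{equation}
See~\cite{Go} for $\WO_n$ and $W_n$. The general case is the same calculation, because $W^{\Sigma}$ is a direct sum of truncated Koszul complexes, indexed by the monomials in the $c_j$ with $j \notin \Sigma$.

A monomial~\eqref{Vey} has degree at least $2n+1$, and its multi-index $J$ is not empty. For $W_n$ we get $|J| \ge \min I$, hence $|J| > n/2$, so that the product of two such monomials is zero. Therefore
\begin{equation} \label{trivial}
W_n \simeq \R \oplus H^{\ge 2n+1}(W_n) \, ,
\end{equation}
where the second summand is an ideal with zero multiplication.

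We define the \emph{length} of a monomial as the number of its factors $h_i$ and $c_i$ with \emph{odd} index $i$. The differential preserves length. A subscript $+$ will denote the direct summand spanned by the monomials of positive length. The Vey basis shows that
\begin{equation} \label{Splus}
S_n = H^*((\WO_n)_+) \, .
\end{equation}

\begin{lemma} \label{lem-half}
Let $\Sigma_0$ consist of the odd numbers and the numbers $j \le n/2$. Then the map $H^*(W^{\Sigma_0}_+) \to H^*(W_n)$ is injective.
\end{lemma}
\begin{proof}
We adjoin the missing variables one at a time. Let $\Sigma \supset \Sigma_0$ and $b \notin \Sigma$, so that $b$ is even and $b > n/2$. The complex $W_+^{\Sigma \cup \{b\}}$ is the cone of the multiplication by $c_b$ on $W_+^{\Sigma}$. Thus it suffices to check that $c_b$ annihilates every monomial~\eqref{Vey}.

Suppose that $c_b h_I c_J \ne 0$. Then $|J| \le n - b < n/2$, so all the indices of $J$ belong to $\Sigma$. Hence $\min I \le |J|$ and $\min I + |J| < n$. This contradicts~\eqref{Vey}.
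\end{proof}

In particular, $R_n = 0$ for $n \le 3$.

\subsection{Twisting by Pontryagin forms} \label{twist}

Let $X$ be a space with closed forms $\gamma_i \in \Omega^{2i}(X)$ for even $i \le n$. Put $\gamma_i = 0$ for odd $i$. We define the algebra
\begin{equation} \label{TX}
T(X) = \Omega(X) \otimes W_n \, , \qquad d h_i = c_i - \gamma_i \, , \quad d c_i = 0 \, .
\end{equation}
It contains $\WO_n$ as a subalgebra. It is graded by length, where forms on $X$ have length zero.

If $\gamma_i$ is replaced with $\gamma_i - d\beta$, then the substitution of $h_i + \beta$ for $h_i$ identifies the two algebras and fixes $\WO_n$. So only the cohomology classes of the $\gamma_i$ matter. When $X$ is the total space of a smooth $M$-bundle $\pi$, we always take $[\gamma_{2i}] = p_i(T_{\pi})$.

Applying~\eqref{TX} to the simplices of $X$, we obtain a local system of algebras $\cW$ on $X$. It has fibre $W_n$, and $H^*(X, \cW) = H^*(T(X))$.

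\begin{lemma} \label{lem-class}
Let $a$ be the largest odd number with $a \le n$, and let $b \ge 2$ be even with $2b \le n$.
\begin{enumerate}
\item The element $z = h_a c_b^2$ is a cocycle of $\WO_n$ of degree at most $4n-1$, and its class belongs to $R_n$.
\item If $\gamma_j$ is exact for all $j < b$ and $\gamma_b$ is not exact, then $z$ is not exact in $T(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\it 1.} We have $a + b > n$, so $c_a c_b \in F$. Hence $dz = 0$, and $z = d(h_b h_a c_b)$ in $W_n$. The degree of $z$ is $2a - 1 + 4b \le 4n-1$.

\noindent {\it 2.} We may assume that $\gamma_j = 0$ for $j < b$. For a graded module $N$ over $\R[c_1, \ldots, c_n]$ consider the complex
$$
T_N = \Omega(X) \otimes \Lambda(h_1, \ldots, h_n) \otimes N
$$
with the differential~\eqref{TX}. Then $T(X)$ is the quotient of $T_{\R[c]}$ by $T_F$. The positive length part of $T_{\R[c]}$ is acyclic, because the pairs $(h_i, c_i)$ with odd $i$ form a Koszul complex that splits off as a tensor factor. The differential of $z$ in $T_{\R[c]}$ is $\mu = c_a c_b^2$. Therefore it is enough to show that $\mu$ is not exact in $T_F$.

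Put $\mu' = c_a c_b \in F$. The monomials $c_a$ and $c_b^2$ do not belong to $F$, so $\mu'$ and $\mu$ are the only divisors of $\mu$ in $F$. Thus the other monomials of $F$ span a submodule. The quotient $N$ has the basis $\mu', \mu$. We have $c_b \mu' = \mu$, and all the other products of variables with basis elements are zero.

Suppose that $\mu$ is exact in $T_N$. For degree reasons its primitive has the form
$$
(u h_b + \alpha) \mu' \, , \qquad u \in \Omega^0(X) \, , \quad \alpha \in \Omega(X) \otimes \Lambda(h_1, \ldots, h_{b-1}) \, .
$$
Comparison of the coefficients of $\mu$ gives $u = 1$. Let $\alpha_0 \in \Omega(X)$ be the part of $\alpha$ that contains no $h_j$. Since $\gamma_j = 0$ for $j < b$, comparison of the coefficients of $\mu'$ gives $\gamma_b = d \alpha_0$. This is a contradiction.
\end{proof}

\section{Fibre integration and local systems} \label{loc}

We recall the construction of the map~\eqref{IM} in the form that we need.

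\subsection{The characteristic homomorphism}

Let $\g$ be the Lie algebra of smooth vector fields on $M$, and let $C^*(\g)$ be its algebra of continuous cochains. Let $Q \to B$ be a smooth principal $G$-bundle over a manifold, and let $\pi : E = (Q \times M)/G \to B$ be the associated $M$-bundle.

The $G$-invariant forms on $Q$ make up a sheaf of algebras $\cC$ on $B$. Over a disc this sheaf is quasi-isomorphic to $C^*(\g)$, so it defines a local system. In the same way, the $G$-invariant forms on $Q \times M$ make up a sheaf on $E$. By the Poincar\'e lemma it defines the local system $\pi^* \cC$.

The space $Q \times M$ has the $G$-invariant foliation with leaves $Q \times \{x\}$. Its normal bundle is the pullback of $TM$, and also the pullback of $T_{\pi}$. Choose a metric and a metric connection $\nabla$ on $T_{\pi}$. Let $\gamma_i$ be the Chern--Weil forms of $\nabla$, normalized so that $[\gamma_{2i}] = p_i(T_{\pi})$. They vanish for odd $i$.

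Let $\nabla'$ be the connection on the normal bundle that is trivial along $Q$ and agrees with $\nabla$ along $M$. It is $G$-invariant, and its curvature lies in the ideal generated by the $1$-forms on $M$. Hence its Chern--Weil forms of weight greater than $n$ vanish. We send $c_i$ to the $i$-th Chern--Weil form of $\nabla'$, and $h_i$ to the Chern--Simons form of the pair $(\nabla, \nabla')$. This gives a morphism of local systems of algebras on $E$,
\begin{equation} \label{chi}
\chi \; : \; \cW \lrto \pi^* \cC \, .
\end{equation}

These constructions commute with base change, and the auxiliary choices form a contractible space. Applied to the bundles over smooth simplices, they define $\cC$ on $BG$ and the morphism~\eqref{chi} on $E_M$. By an \emph{$M$-bundle} we will now mean the pullback of $E_M$ along a map from any CW complex $B$ to $BG$. We keep the letters $\pi$, $\cW$, $\cC$, $\chi$ for the pullbacks. A class $z \in S_n$ and its image in $H^*(E, \cW)$ are denoted by the same letter.

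\subsection{The van Est and Bott--Segal--Haefliger theorems}

On local systems of complexes, the functor $\pi^*$ has a right adjoint $\pi_*$ (fibrewise cohomology) and a left adjoint $\pi_{\sharp}$ (fibrewise homology). Poincar\'e duality is a natural equivalence $\pi_* \simeq \pi_{\sharp}[-n]$. Together with the counit $\pi_{\sharp} \pi^* \to \mathrm{id}$, it gives the fibre integration
$$
\pi_! \; : \; H^m(E, \pi^* \cA) \lrto H^{m-n}(B, \cA) \, ,
$$
which is natural in the local system $\cA$.

By the van Est theorem~\cite[Theorem~2.5]{N} there is an isomorphism
$$
H^*_{\rm cts}(G, \R) \simeq H^*(BG, \cC) \, .
$$
In these terms the map~\eqref{IM} is the integral of the characteristic forms over $M$:
\begin{equation} \label{defI}
I_M(z) = \pi_! \, \chi(z) \, .
\end{equation}

On local systems of algebras, $\pi^*$ also has a left adjoint, which we denote by $\pi_{\otimes}$. Its fibre at a point of $B$ is the homotopy colimit over the fibre of $\pi$, taken in algebras. The fibre of $\chi$ at $x \in M$ is the composition of the quasi-isomorphism from $W_n$ to the cochains of formal vector fields at $x$ with the map induced by the Taylor expansion at $x$.

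\begin{Th}[Haefliger~\cite{H1}, Bott--Segal~\cite{BS}] \label{th-BSH}
The morphism $\chi$ exhibits $C^*(\g)$ as the homotopy colimit of the algebras $\cW_x$ over $x \in M$. Equivalently, the adjoint morphism $\pi_{\otimes} \cW \to \cC$ is an equivalence.
\end{Th}

In topological language, $C^*(\g)$ is a model of a space of sections over $M$, and $\chi$ is a model of the evaluation map, see~\cite{H2}. For the formulation by homotopy colimits see~\cite{HK} and~\cite[\S\S~5--6]{N}. The two forms of the statement are equivalent because an equivalence of local systems is checked on fibres.

We will use Theorem~\ref{th-BSH} only through the following consequence.

\begin{lemma} \label{lem-univ}
Let $\pi : E \to B$ be an $M$-bundle, $\cA$ be a local system of algebras on $B$, and $\varphi : \cW \to \pi^* \cA$ be a morphism of local systems of algebras. Let $z \in S_n$.
\begin{enumerate}
\item \label{u1} If $I_M(z) = 0$, then $\pi_! \varphi(z) = 0$ in $H^*(B, \cA)$.
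\item \label{u2} If $\chi(z) = 0$ in $H^*(E_M, \pi^* \cC)$, then $\varphi(z) = 0$ in $H^*(E, \pi^* \cA)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{th-BSH} there is a morphism $\psi : \cC \to \cA$ such that $\varphi \simeq \pi^* \psi \circ \chi$. Hence $\varphi(z) = (\pi^*\psi)(\chi(z))$ and $\pi_! \varphi(z) = \psi(\pi_! \chi(z))$. The classes $\chi(z)$ and $\pi_! \chi(z)$ are pulled back from the universal bundle.
\end{proof}

\section{Fibre integration and the characteristic homomorphism} \label{ev}

\begin{Th} \label{th-ev}
For every closed connected oriented manifold $M$ of dimension $n$ we have
$$
K(M) = \Ker \left( \chi \, : \, S_n \lrto H^*(E_M, \pi^* \cC) \right) \, .
$$
In particular, $K(M)$ is an ideal of $H^*(\WO_n)$.
\end{Th}
\begin{proof}
Denote the right hand side by $K'$. Formula~\eqref{defI} gives $K' \subset K(M)$.

Let $\delta$ be the operator that multiplies a monomial by its length. It is a derivation of degree zero of the algebra~\eqref{TX}. It is linear over forms and commutes with the differential. Thus it is a derivation of the local system $\cW$. It preserves $\WO_n$, and by~\eqref{Splus} it acts invertibly on $S_n$. We claim that
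\begin{equation} \label{deltaK}
\delta \, K(M) \subset K' \, .
\end{equation}

Consider the $M$-bundle $\pi : E \to B$ with
$$
B = E_M \, , \qquad E = E_M \times_{BG} E_M \, .
$$
It has the diagonal section $\sigma$. The normal bundle of this section is oriented, and its Thom class gives a class $\omega \in H^n(E)$. For every local system $\cA$ on $B$ and every $y \in H^*(E, \pi^* \cA)$ we have
\begin{equation} \label{thom}
\pi_!(\omega \cdot y) = \pm \, \sigma^* y \, .
\end{equation}

Multiplication by $\omega$ is a morphism of $\pi^*\cC$-modules $\pi^* \cC \to \pi^* \cC[n]$. So the composition $\omega \circ \chi \circ \delta$ is a derivation of $\cW$ with values in $\pi^* \cC[n]$, where $\cW$ acts through $\chi$. Let $\cA = \cC \oplus \cC[n]$ be the trivial square-zero extension of $\cC$. We obtain a morphism of local systems of algebras
$$
\varphi = (\chi, \; \omega \circ \chi \circ \delta) \; : \; \cW \lrto \pi^* \cA \, .
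$$

Let $z \in K(M)$. By item~\ref{u1} of Lemma~\ref{lem-univ} we have $\pi_! \varphi(z) = 0$. By~\eqref{thom}, the second component of this equality says that $\sigma^* \chi(\delta z) = 0$. The composition of $\sigma$ with the bundle map $E \to E_M$ is the identity of $E_M$. Hence $\sigma^* \chi(\delta z)$ is the universal class $\chi(\delta z) \in H^*(E_M, \pi^* \cC)$. This proves~\eqref{deltaK}.

The space $S_n$ is finite-dimensional and $\delta$ is injective on it. Therefore $\dim K(M) \le \dim K'$, and $K(M) = K'$. The last assertion holds because $\chi$ is multiplicative and $S_n$ is an ideal of $H^*(\WO_n)$.
\end{proof}

\begin{nt}
By Theorem~\ref{th-BSH} we can rewrite Theorem~\ref{th-ev} as
$$
K(M) = \Ker \left( S_n \lrto H^*(E_M, \pi^* \pi_{\otimes} \cW) \right) \, .
$$
The right hand side is defined by the fibration $\pi$ and the classes $p_i(T_{\pi})$ alone.
\end{nt}

\section{Bundles that detect secondary classes} \label{test}

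For an $M$-bundle $E \to B$ we put
$$
D(E) = \Ker \left( S_n \lrto H^*(T(E)) \right) \, .
$$
The map $I_M$ factors through $H^*(T(E_M))$, so that
\begin{equation} \label{DK}
D(E_M) \subset K(M) \, .
\end{equation}
We now give two conditions on a bundle $E$ that yield an inclusion in the other direction.

\subsection{Pontryagin classes that come from the base}

\begin{prop} \label{pr-const}
Let $\pi : E \to B$ be an $M$-bundle such that every class $p_i(T_{\pi})$ is pulled back from $B$. Then $K(M) \subset D(E)$.
\end{prop}
\begin{proof}
Choose closed forms $\gamma'_{2i}$ on $B$ whose pullbacks represent the classes $p_i(T_{\pi})$. They define a local system $\cW'$ on $B$, and by Section~\ref{twist} there is an equivalence $\varphi : \cW \to \pi^* \cW'$. Let $z \in K(M)$. Theorem~\ref{th-ev} and item~\ref{u2} of Lemma~\ref{lem-univ} give $\varphi(z) = 0$. Hence $z = 0$ in $H^*(E, \cW)$.
\end{proof}

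\subsection{Bases of small dimension}

\begin{prop} \label{pr-small}
\begin{enumerate}
\item \label{s1} Let $\pi : E \to B$ be an $M$-bundle with $\dim B \le n+1$. Then $K(M)^m \subset D(E)^m$ for all $m \le 4n+1$.
\item \label{s2} We have $K(M) \subset R_n$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it 1.} By~\eqref{trivial}, the minimal Sullivan model of $W_n$ is $\Lambda V$ with $V$ in degrees at least $2n+1$. The space of morphisms $W_n \to \R$ is the Sullivan realization of $\Lambda V$, so it is $2n$-connected. The space $E$ has the homotopy type of a complex of dimension at most $2n+1$. By obstruction theory there is a morphism of local systems of algebras $\varepsilon : \cW \to \R$ on $E$. It gives a splitting $\cW \simeq \R \oplus \cI$.

Let $\cL$ be the local system of derived indecomposables of the augmented algebra $\cW$, and let $\partial : \cW \to \cL$ be the universal derivation. On fibres, the morphism $\cI \to \cL$ is the projection $\Lambda^{\ge 1} V \to V$. Its kernel $\Lambda^{\ge 2} V$ lies in degrees at least $4n+2$. Therefore
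\begin{equation} \label{meta}
H^m(E, \cI) \lrto H^m(E, \cL) \quad \mbox{is injective for } m \le 4n+1 \, .
\end{equation}

Let $\eta : \cL \to \pi^* \pi_{\sharp} \cL$ be the unit of the adjunction. Consider the square-zero extension $\cA = \R \oplus \pi_{\sharp} \cL$ on $B$ and the morphism of local systems of algebras
$$
\varphi = (\varepsilon, \; \eta \circ \partial) \; : \; \cW \lrto \pi^* \cA \, .
$$
By the naturality of Poincar\'e duality and the triangle identity for the adjunction, the map
$$
\pi_! \circ \eta \; : \; H^m(E, \cL) \lrto H^{m-n}(B, \pi_{\sharp} \cL)
$$
is the Poincar\'e duality isomorphism. Thus item~\ref{u1} of Lemma~\ref{lem-univ} gives, in every degree,
\begin{equation} \label{partial}
\partial z = 0 \ \mbox{ in } H^*(E, \cL) \quad \mbox{for all } z \in K(M) \, .
\end{equation}

Now let $z \in K(M)^m$ with $m \le 4n+1$. By~\eqref{meta} and~\eqref{partial}, the component of $z$ in $H^m(E, \cI)$ is zero. Its component in $H^m(E)$ is $\varepsilon(z)$, which is zero by Theorem~\ref{th-ev} and item~\ref{u2} of Lemma~\ref{lem-univ}. Hence $z \in D(E)$.

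\noindent {\it 2.} Take a point for $B$, and restrict~\eqref{partial} to a point $x \in M$. By~\eqref{trivial}, the map $H^{>0}(W_n) \to H^*(\cL_x)$ is injective, since the projection to the square-zero ideal is a derivation and so factors through $\cL_x$. Therefore every $z \in K(M)$ vanishes in $H^*(W_n)$.
\end{proof}

\section{The kernel of fibre integration} \label{last}

\subsection{Arbitrary manifolds}

\begin{Th} \label{th-range}
Let $M$ be a closed connected oriented manifold of dimension $n$, and let $2n < m \le 3n+2$. Then
$$
K(M)^m = \Ker \left( H^m(\WO_n) \lrto H^m(T(E_M)) \right) \, .
$$
\end{Th}
\begin{proof}
One inclusion is~\eqref{DK}. Let $B$ be the $(n+1)$-skeleton of $BG$, and let $E$ be the restriction of $E_M$ to $B$. The pair $(E_M, E)$ is $(n+1)$-connected. The fibres of the direct summand $\cW_+ \subset \cW$ have cohomology only in degrees at least $2n+1$. Hence $H^m(E_M, E; \cW_+) = 0$ for $m \le 3n+2$, and the restriction
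$$
H^m(E_M, \cW_+) \lrto H^m(E, \cW_+)
$$
is injective. By~\eqref{Splus} this gives $D(E)^m = D(E_M)^m$. Since $3n+2 \le 4n+1$, item~\ref{s1} of Proposition~\ref{pr-small} finishes the proof.
\end{proof}

\begin{Th} \label{th-crit}
Let $M$ be a closed connected oriented manifold of dimension $n$, and let $\pi : E_M \to BG$ be the universal $M$-bundle.
\begin{enumerate}
\item \label{c1} If $p_i(T_{\pi}) = 0$ for all $i \ge 1$ with $4i \le n$, then $K(M) = R_n$.
\item \label{c2} Otherwise let $i$ be the smallest index with $p_i(T_{\pi}) \ne 0$, and let $a$ be the largest odd number with $a \le n$. Then the class of $h_a c_{2i}^2$ belongs to $R_n$, and
$$
I_M \left( h_a c_{2i}^2 \right) \ne 0 \, .
$$
Hence $K(M)$ is a proper subspace of $R_n$.
\end{enumerate}
\end{Th}
\begin{proof}
{\it 1.} We may take $\gamma_j = 0$ for all $j \le n/2$. Then $W^{\Sigma_0}$ is a subalgebra of $T(E_M)$. By Lemma~\ref{lem-half}, every class from $R_n$ vanishes in $H^*(W^{\Sigma_0})$. So $R_n \subset D(E_M) \subset K(M)$. The reverse inclusion is item~\ref{s2} of Proposition~\ref{pr-small}.

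\noindent {\it 2.} Let $E$ be the restriction of $E_M$ to the $(n+1)$-skeleton of $BG$. The map $H^{4i}(E_M) \to H^{4i}(E)$ is injective, because $4i \le n$. Thus Lemma~\ref{lem-class} applies to $X = E$ and $b = 2i$. It shows that the class of $h_a c_{2i}^2$ belongs to $R_n$, has degree at most $4n-1$, and does not belong to $D(E)$. By item~\ref{s1} of Proposition~\ref{pr-small}, this class does not belong to $K(M)$.
\end{proof}

\begin{nt}
Item~\ref{c2} applies whenever $M$ has a non-zero real Pontryagin class, as one sees by restriction to a fibre. For $n \ge 4$ it also applies whenever $M$ has a non-trivial circle action with a fixed point. Indeed, the fixed point gives a map $BS^1 \to E_M$. The pullback of $p_1(T_{\pi})$ under this map is the square of the generator of $H^2(BS^1)$, multiplied by the sum of the squares of the weights at the fixed point.
\end{nt}

\begin{nt} \label{rem-torus}
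Item~\ref{c1} applies to the torus of dimension $n \ge 5$. By the topological rigidity of tori, a smooth torus bundle is equivalent to an affine one as a topological block bundle. The rational Pontryagin classes of the vertical tangent bundle depend only on the block bundle (see~\cite{HLLR} for both facts). For an affine torus bundle the vertical tangent bundle is flat, so these classes vanish.
\end{nt}

\subsection{Spheres}

\begin{Th} \label{th-sph}
Let $M = S^{n_1} \times \ldots \times S^{n_r}$, where all $n_j \ge 1$ and at most one $n_j$ is odd. Then the map $I_M$ is injective. In particular, it is injective for the sphere of any dimension.
\end{Th}
\begin{proof}
Put $U = \prod_j SO(n_j+1)$ and $H = \prod_j SO(n_j)$, so that $M = U/H$. Consider the $M$-bundle $\pi : BH \to BU$, where $BU$ denotes the classifying space of this group $U$. The sum of $T_{\pi}$ and the trivial bundle of rank $r$ is the pullback of the bundle given by the standard representation of $U$. By Proposition~\ref{pr-const} it is enough to show that $D(BH) = 0$.

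The algebra $A = H^*(BH)$ is a polynomial algebra. A choice of closed forms that represent its generators gives a quasi-isomorphism $A \to \Omega(BH)$, and we may take the $\gamma_i$ in its image. Hence $T(BH)$ is quasi-isomorphic, as an algebra under $\WO_n$, to $A \otimes W_n$ with the differential~\eqref{TX}.

Let $P = \R[c_2, c_4, \ldots]$ be the polynomial algebra on the variables with even index at most $n$. It acts on $A$ by $c_{2i} \mapsto p_i(T_{\pi})$. Sending $h_i$ to zero for all even $i$, we obtain a morphism of algebras
$$
A \otimes W_n \lrto A \otimes_P \WO_n \, .
$$
By the assumption on the $n_j$, the connected subgroup $H \subset SO(n)$ has maximal rank. So $A$ is a free module over $H^*(BSO(n))$, which in turn is free over $P$. Thus $A$ has a homogeneous $P$-basis that contains $1$. The differential of $\WO_n$ is $P$-linear, and therefore $\WO_n$ is a direct summand of the complex $A \otimes_P \WO_n$. It follows that $D(BH) = 0$.
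\end{proof}

\begin{nt}
Let $n \ge 5$. Lemma~\ref{lem-class} with $b = 2$ and $X = BSO(n)$ shows that $R_n \ne 0$. By Theorem~\ref{th-sph} and Remark~\ref{rem-torus}, the kernel is zero for the $n$-sphere and equals $R_n$ for the $n$-torus. So no description of $K(M)$ in terms of the dimension alone is possible.
\end{nt}

\begin{thebibliography}{99}

\bibitem{B} R.~Bott, {\em On the characteristic classes of groups of diffeomorphisms}, Enseign. Math. (2) 23 (1977), 209--220.

\bibitem{BS} R.~Bott, G.~Segal, {\em The cohomology of the vector fields on a manifold}, Topology 16 (1977), 285--298.

\bibitem{GF} I.\,M.~Gelfand, D.\,B.~Fuks, {\em Cohomology of the Lie algebra of formal vector fields}, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970), 322--337.

\bibitem{Go} C.~Godbillon, {\em Cohomologies d'alg\`ebres de Lie de champs de vecteurs formels}, S\'eminaire Bourbaki, Exp.~421, Lecture Notes in Math. 383, Springer, 1974.

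\bibitem{Gu} V.~Guillemin, {\em Cohomology of vector fields on a manifold}, Adv. Math. 10 (1973), 192--220.

\bibitem{H1} A.~Haefliger, {\em Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs}, Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976), 503--532.

\bibitem{H2} A.~Haefliger, {\em On the Gelfand--Fuks cohomology}, Enseign. Math. (2) 24 (1978), 143--160.

\bibitem{HLLR} F.~Hebestreit, M.~Land, W.~L\"uck, O.~Randal-Williams, {\em A vanishing theorem for tautological classes of aspherical manifolds}, Geom. Topol. 25 (2021), 47--110.

\bibitem{HK} B.~Hennion, M.~Kapranov, {\em Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, J. Amer. Math. Soc. 36 (2023), 311--396.

\bibitem{L} M.\,V.~Losik, {\em On the continuous cohomology of diffeomorphism groups}, Mosc. Math. J. 10 (2010), 377--397.

\bibitem{Mo} S.~Morita, {\em Nontriviality of the Gelfand--Fuchs characteristic classes for flat $S^1$-bundles}, Osaka J. Math. 21 (1984), 545--563.

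\bibitem{N} S.~Nariman, {\em The van Est isomorphism for diffeomorphism groups as homotopy descent}, arXiv:2612.10479.

\bibitem{P} N.~Prigge, {\em A note on relative Gelfand--Fuks cohomology of spheres}, arXiv:2503.07322.

\end{thebibliography}

\end{document}
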